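\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Tt}{{\mathsf T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}[2]{\operatorname{M}_{#1}(#2)}
\newcommand{\Sym}[2]{\operatorname{Sym}_{#1}(#2)}

\begin{document}

\title[Factoring matrix polynomials on compact surfaces]{A short proof of factorization for non-negative matrix polynomials on compact real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

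\begin{abstract}
A short proof is given of the theorem of Dritschel, Klep, McCullough and Vol\v ci\v c that a positive semidefinite matrix polynomial on a nonsingular affine surface with compact set of real points is a hermitian square. Their local factorizations and patching are replaced by one formula. Beyond textbook commutative algebra, the proof uses only the scalar theorems of Artin and Schm\"udgen. Scheiderer's theorem on surfaces and the bivariate matrix Fej\'er--Riesz theorem follow as special cases.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is Theorem~\ref{thm:main}, due to Dritschel, Klep, McCullough and Vol\v ci\v c \cite[Theorem~3.1]{DKMV}: on a nonsingular compact real affine surface, every positive semidefinite matrix polynomial has the form $B^*B$ with $B$ polynomial. We give a simpler proof of this theorem in its full generality. For the torus, it is the following Fej\'er--Riesz theorem.

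\begin{theorem}[{\cite[Theorem~1.1]{DKMV}}]
\label{thm:FR}
Let $A$ be a $d\times d$ matrix over $\C[z^{\pm1},w^{\pm1}]$ with $A(z,w)\succeq0$ whenever $|z|=|w|=1$. Then, for some $m$, there is an $m\times d$ matrix $B$ over $\C[z,w]$ with $A(z,w)=B(z,w)^*B(z,w)$ whenever $|z|=|w|=1$.
\end{theorem}

The scalar case of Theorem~\ref{thm:main} is due to Scheiderer \cite{Scheiderer2006}. An operator-theoretic argument for Theorem~\ref{thm:FR} appeared in \cite{Dritschel2025}, but one of its steps fails \cite[Section~2]{DKMV}. The only earlier proof of the matrix case known to us is that of \cite{DKMV}. It starts from a rational factorization, finds a further factorization along each curve of poles, aligns these by Witt's theorem, and glues the resulting local modules into a self-dual module $L$.

Our main observation is that a single rational factorization is enough, whatever its poles. A suitable module $L$ can be written down from it directly, by formula~\eqref{eq:L}. A second formula, \eqref{eq:H}, then reduces the theorem to the positive definite case. The proof occupies Section~\ref{s:main}, where Remark~\ref{rem:compare} records what it borrows and what it removes. Theorem~\ref{thm:FR} and Scheiderer's theorem are read off in Section~\ref{s:cors}.

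\subsection*{Use of AI}
This note, including its proofs, was written by an AI model.

\section{The matricial Positivstellensatz on surfaces}
\label{s:main}

This section contains the statement of the theorem and its complete proof.

\begin{theorem}
\label{thm:main}
Let $R=\R[X]$ be the coordinate ring of a nonsingular irreducible affine surface $X$ over $\R$, and assume $X(\R)$ is compact. Then every hermitian $A\in\Mat{d}{\C}\otimes_\R R$ that is positive semidefinite on $X(\R)$ equals $B^*B$ for some $m\in\N$ and $B\in\Mat{m\times d}{\C}\otimes_\R R$. If $A$ has entries in $R$, then $B$ can be chosen with entries in $R$.
\end{theorem}

\begin{remark}
\label{rem:real}
The complex case follows from the real one. Write $A=A_1+iA_2$ with $A_1,A_2$ over $R$, and put
\[
\widetilde A=\begin{pmatrix}A_1&-A_2\\A_2&A_1\end{pmatrix}\in\Sym{2d}{R},
\qquad
Z=\frac1{\sqrt2}\begin{pmatrix}I\\-iI\end{pmatrix}.
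\]
Then $\widetilde A\succeq0$ on $X(\R)$ and $A=Z^*\widetilde AZ$, so $\widetilde A=B^\Tt B$ gives $A=(BZ)^*(BZ)$. For the rest of the section, we therefore fix $A\in\Sym{d}{R}$ with $A\succeq0$ on $X(\R)$.
\end{remark}

The ring $R$ is a regular noetherian domain of dimension $2$. Denote its field of fractions by $K$. We use four classical facts.
\begin{itemize}
\item[(F1)] The localizations $R_\fp$ at the height-one primes $\fp$ are principal ideal domains, and their intersection is $R$ \cite[Theorems~11.2, 11.5 and~19.4]{Matsumura}.

\item[(F2)] If $F$ is a finitely generated $R$-module, then $\Hom_R(F,R)$ is finitely generated and projective. Indeed, dualizing a presentation of $F$ exhibits $\Hom_R(F,R)$ as the kernel of a map between finite free modules, and the local rings of $R$ have global dimension at most $2$ \cite[Theorem~19.2]{Matsumura}.

\item[(F3)] (Artin) An element of $R$ is nonnegative on $X(\R)$ if and only if it is a sum of squares in $K$ \cite[Theorem~6.1.9]{BCR}. The ``if'' part holds because $X$ is nonsingular, so that the zeros of a denominator are nowhere dense in $X(\R)$.

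\item[(F4)] (Schm\"udgen) An element of $R$ that is strictly positive on the compact set $X(\R)$ is a sum of squares in $R$ \cite[Corollary~3]{Schmudgen}.
\end{itemize}
The case $X(\R)=\emptyset$ is allowed. There $-1$, and hence every element of $R$, is a sum of squares by the real Nullstellensatz, so (F3) and (F4) remain true.

The proof has four steps, one in each subsection below.
\begin{enumerate}
\item Write $A=T^\Tt T$ over $K$.
\item Place the columns of $T$ in a self-dual projective module $L$.
\item Use $L$ to write $A=Y^\Tt HY$ over $R$, with $H$ positive definite on $X(\R)$.
\item Factor $H$.
\end{enumerate}
The dimension of $X$ matters only in step (2), and compactness only in step (4).

\begin{remark}
\label{rem:compare}
The plan of passing through a self-dual projective module to a positive definite matrix is taken from \cite{DKMV}. The construction of the module there needs diagonalization over discrete valuation rings, Scheiderer's sums-of-squares theorem for such rings \cite[Theorem~3.9]{Scheiderer2001}, Witt's extension theorem at each of finitely many exceptional primes, and Bourbaki's theorem on reflexive lattices with prescribed localizations. Here all of these give way to Artin's theorem and Proposition~\ref{prop:L}. In addition, three matrix identities replace the study of forms on the fibers of $L$ and of a complementary module, and no matricial Positivstellensatz is assumed.

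Two older ideas lie behind Proposition~\ref{prop:L}. The module $M+N$ below is modeled on Kneser's neighbor of a lattice \cite{Kneser}, which is given by the same formula over $\Z$ with $M$ of rank one. Checking self-duality in codimension one, and obtaining projectivity by dualizing, is the method of the purity theorem for quadratic spaces in dimension two \cite{CTS}, and it is also used in \cite{DKMV}.
\end{remark}

\subsection{A rational factorization}

We begin with the matrix form of Artin's theorem, which goes back to Gondard and Ribenboim \cite{GR}.

\begin{lemma}
\label{lem:T}
There are $m\in\N$ and $T\in\Mat{m\times d}{K}$ such that $A=T^\Tt T$.
\end{lemma}

\begin{proof}
Choose $Q\in\operatorname{GL}_d(K)$ with $Q^\Tt AQ$ diagonal, and scale $Q$ so that its entries lie in $R$. The diagonal entries of $Q^\Tt AQ$ are nonnegative on $X(\R)$, so they are sums of squares in $K$ by (F3). Thus $Q^\Tt AQ=C^\Tt C$ for a matrix $C$ over $K$, and $T=CQ^{-1}$ is as required.
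\end{proof}

\subsection{An explicit self-dual module}

For $u,v\in K^m$ write $\langle u,v\rangle=u^\Tt v$. The dual of an $R$-submodule $F\subseteq K^m$ is
\[
F^\#=\{z\in K^m:\langle z,F\rangle\subseteq R\}.
\]
If $F$ spans $K^m$, then each $R$-linear map $F\to R$ extends uniquely to a $K$-linear functional on $K^m$, so the pairing identifies $F^\#$ with $\Hom_R(F,R)$. With $T$ from Lemma~\ref{lem:T}, define
\begin{equation}
\label{eq:L}
M=TR^d,\qquad N=R^m\cap M^\#,\qquad L=(M+N)^\#.
\end{equation}

\begin{proposition}
\label{prop:L}
The module $L$ is finitely generated and projective, it spans $K^m$, and $M\subseteq L=L^\#$.
\end{proposition}

\begin{proof}
Since $T^\Tt T=A$ has entries in $R$, we have $\langle M,M\rangle\subseteq R$. By the definition of $N$, also $\langle M,N\rangle\subseteq R$ and $\langle N,N\rangle\subseteq R$. Hence $M+N\subseteq L$, and taking duals gives $L^\#\subseteq L$.

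If $f$ is a common denominator for the entries of $T$, then $fR^m\subseteq N\subseteq R^m$. So $M+N$ is finitely generated and spans $K^m$. Therefore $L$ spans $K^m$, and $L\cong\Hom_R(M+N,R)$ is finitely generated and projective by (F2).

It remains to prove $L\subseteq L^\#$. Fix $z,z'\in L$ and a height-one prime $\fp$. By (F1), it is enough to show $\langle z,z'\rangle\in R_\fp$. Put $E=R^m+M$, so that $E^\#=N$. The module $E_\fp\subseteq K^m$ is finitely generated and torsion-free over the principal ideal domain $R_\fp$. It thus has a basis $b_1,\dots,b_m$, which is also a basis of $K^m$. Let $c_1,\dots,c_m\in K^m$ satisfy $\langle b_i,c_j\rangle=\delta_{ij}$. Then $\langle E,c_j\rangle\subseteq R_\fp$. As $E$ is finitely generated, there is $s\in R\setminus\fp$ with $sc_j\in E^\#=N$ for all $j$. Since $\langle z,N\rangle\subseteq R$, it follows that
\[
z=\frac1s\sum_{j=1}^m\langle z,sc_j\rangle\, b_j\in E_\fp .
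\]
In other words,
\[
tz=x+y\qquad\text{for some }t\in R\setminus\fp,\quad x\in R^m,\quad y\in M.
\]
Both $z$ and $y$ lie in $M^\#$, so $x\in R^m\cap M^\#=N$. Hence $tz\in M+N$, which gives $t\langle z,z'\rangle\in R$. Thus $\langle z,z'\rangle\in R_\fp$.
\end{proof}

\subsection{Factorization through a positive definite matrix}

We now express Proposition~\ref{prop:L} in terms of matrices.

\begin{proposition}
\label{prop:H}
There are $r\in\N$, $Y\in\Mat{r\times d}{R}$ and $H\in\Sym{r}{R}$ such that $A=Y^\Tt HY$ and $H\succ0$ on $X(\R)$.
\end{proposition}

\begin{proof}
Let the columns of $U\in\Mat{m\times r}{K}$ generate $L$. Since $L$ is projective, the surjection $U:R^r\to L$ has an $R$-linear right inverse. Each coordinate of this right inverse is the pairing with a vector in $L^\#=L$. Let $V\in\Mat{m\times r}{K}$ have these vectors as its columns. Then $UV^\Tt z=z$ for all $z\in L$, and since $L$ spans $K^m$,
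\begin{equation}
\label{eq:UV}
UV^\Tt=I=VU^\Tt .
\end{equation}
The columns of $T$, $U$ and $V$ all lie in $L=L^\#$. Hence the matrices
\[
Y=V^\Tt T,\qquad P=V^\Tt U,\qquad G=U^\Tt U,\qquad G'=V^\Tt V
\]
have entries in $R$. By \eqref{eq:UV}, they satisfy
\[
Y^\Tt GY=A,\qquad PY=Y,\qquad G'G=P.
\]
The first two identities show that $A=Y^\Tt HY$ for
\begin{equation}
\label{eq:H}
H=G+(I-P)^\Tt(I-P).
\end{equation}

Let $p\in X(\R)$. For each $\xi\in\R^r$, the element $\xi^\Tt G\xi=\langle U\xi,U\xi\rangle$ of $R$ is a sum of squares in $K$. So $G(p)\succeq0$ by (F3), and hence $H(p)\succeq0$. If $\xi^\Tt H(p)\xi=0$, then $G(p)\xi=0$ and $(I-P(p))\xi=0$. The third identity now gives $\xi=P(p)\xi=G'(p)G(p)\xi=0$. Thus $H(p)\succ0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

It remains to write $H=S^\Tt S$ over $R$. This is a known consequence of (F4) and \cite[Theorem~2]{SchererHol}. We derive it from (F4) alone, by the familiar device of approximating a square root.

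Choose a basis $C_1,\dots,C_k$ of $\Sym{r}{\R}$ consisting of positive semidefinite matrices. As $X(\R)$ is compact, we may scale the $C_j$ so that $H-\sum_jC_j\succeq0$ on $X(\R)$. The positive semidefinite square root of $H-\sum_jC_j$ is continuous on $X(\R)$, so by the Weierstrass theorem it can be approximated uniformly by a matrix $S_0\in\Mat{r}{R}$. Expand
\[
H-S_0^\Tt S_0=\sum_{j=1}^kf_jC_j,\qquad f_j\in R.
\]
If the approximation is close enough, each $f_j$ is within $\frac12$ of $1$ on $X(\R)$. By (F4), $f_j=\sum_ig_{ij}^2$ with $g_{ij}\in R$. Stacking $S_0$ and the matrices $g_{ij}C_j^{1/2}$ gives a matrix $S$ over $R$ with $H=S^\Tt S$. Therefore
\[
A=Y^\Tt HY=(SY)^\Tt(SY).
\]
Together with Remark~\ref{rem:real}, this proves Theorem~\ref{thm:main}. \qed

\section{Corollaries}
\label{s:cors}

We close with two special cases. The first is the Fej\'er--Riesz theorem of the introduction.

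\begin{proof}[Proof of Theorem~\ref{thm:FR}]
Let $X$ be given by $x_1^2+y_1^2=x_2^2+y_2^2=1$. Setting $z=x_1+iy_1$ and $w=x_2+iy_2$ identifies $X(\R)$ with the torus and $\C\otimes_\R R$ with $\C[z^{\pm1},w^{\pm1}]$. In particular, $X$ is a nonsingular irreducible surface. A Laurent polynomial is determined by its values on the torus, so $A=A^*$. Theorem~\ref{thm:main} gives $A=B^*B$ for a matrix $B$ of Laurent polynomials. Multiplying $B$ by a high power of $zw$ removes the negative exponents and leaves $B^*B$ unchanged.
\end{proof}

The second is the case $d=1$. Section~\ref{s:main} uses neither this case nor its local versions, so the argument also reproves Scheiderer's theorem.

\begin{corollary}[{\cite{Scheiderer2006}}]
For $X$ as in Theorem~\ref{thm:main}, every element of $\R[X]$ that is nonnegative on $X(\R)$ is a sum of squares in $\R[X]$.
\end{corollary}

The applications in \cite[Section~4]{DKMV}, to the sphere and to the group algebra of $(\Z_2*\Z_2)\times(\Z_2*\Z_2)$, depend on Theorem~\ref{thm:main} only through its statement, so their derivations carry over unchanged.

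\begin{thebibliography}{99}

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, Berlin, 1998.

\bibitem{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979), 105--134.

\bibitem{Dritschel2025}
M.~Dritschel, \emph{Factoring non-negative operator valued trigonometric polynomials in two variables}, Math. Ann. 391 (2025), 515--537.

\bibitem{DKMV}
M.~Dritschel, I.~Klep, S.~McCullough and J.~Vol\v ci\v c, \emph{Addendum to ``Factoring non-negative operator valued trigonometric polynomials in two variables''}, preprint (2026), arXiv:2608.23073.

\bibitem{GR}
D.~Gondard and P.~Ribenboim, \emph{Le 17e probl\`eme de Hilbert pour les matrices}, Bull. Sci. Math. (2) 98 (1974), 49--56.

\bibitem{Kneser}
M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957), 241--250.

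\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, Cambridge, 1989.

\bibitem{Scheiderer2001}
C.~Scheiderer, \emph{On sums of squares in local rings}, J. Reine Angew. Math. 540 (2001), 205--227.

\bibitem{Scheiderer2006}
C.~Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. 119 (2006), 395--410.

\bibitem{SchererHol}
C.~W.~Scherer and C.~W.~J.~Hol, \emph{Matrix sum-of-squares relaxations for robust semi-definite programs}, Math. Program. 107 (2006), 189--211.

\bibitem{Schmudgen}
K.~Schm\"udgen, \emph{The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. 289 (1991), 203--206.

\end{thebibliography}

\end{document}
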